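\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hd}{\hat{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Property $R_{\infty}$ for groups acting acylindrically on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finitely generated group with a non-elementary acylindrical action on a tree has property $R_\infty$, as does any finitely generated group which virtually maps onto such a group. In fact, for every automorphism the number of twisted conjugacy classes grows exponentially. This follows from a construction of invariant quasimorphisms which also applies to endomorphisms and to actions on hyperbolic spaces.

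We also show that acylindricity cannot be omitted. There is a finitely generated amalgam, over a subgroup of infinite index in both factors, with an automorphism which has a single twisted conjugacy class.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An endomorphism $\varphi$ of a group $G$ defines an action of $G$ on itself, $w\cdot x=wx\varphi(w)^{-1}$, whose orbits are the twisted conjugacy classes. Their number is the Reidemeister number $R(\varphi)$ of fixed point theory, and $G$ has property $R_\infty$ if $R(\varphi)$ is infinite for every automorphism.

Non-elementary hyperbolic groups have this property by work of Levitt and Lustig \cite{LL}. Fournier-Facio, Iveson, Martino, Sgobbi and Wong \cite{FIMSW} proved it for accessible groups with infinitely many ends and, in their Appendix B, for all finitely generated groups with infinitely many ends. Such groups act on trees with finite edge stabilisers. Our main theorem allows infinite edge stabilisers. It asks only that the action be \emph{acylindrical}, meaning that the pointwise stabilisers of segments of some fixed length are finite of bounded order. It also gives a quantitative conclusion; see Definition~\ref{def:growth}.

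\begin{restatable*}{thm}{maintrees}
\label{thm:trees}
Let $G$ be a finitely generated group. Suppose that some finite index subgroup of $G$ has a quotient which acts acylindrically and non-elementarily on a simplicial tree. Then $G$ has property $R_\infty$. Moreover, every automorphism of $G$ has exponential twisted conjugacy growth.
\end{restatable*}

No finiteness condition is placed on the vertex or edge groups, and automorphisms need not preserve the tree or descend to the quotient. For example, the theorem covers all finitely generated large groups, and it has the following consequence.

\begin{restatable*}{cor}{malnormal}
\label{cor:malnormal}
Let $G=A*_CB$ be finitely generated, where $A\neq C\neq B$ and $C$ is malnormal in $A$. Then $G$ has property $R_\infty$.
\end{restatable*}

Finite generation is needed, since the free group of countably infinite rank does not have $R_\infty$ \cite{DG}. One might hope to dispense with acylindricity, which plays no role when the tree is invariant under the automorphism \cite[Proposition 3.1]{LL}. This turns out to be impossible.

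\begin{restatable*}{thm}{counterexample}
\label{thm:example}
There is a finitely generated group $G=A*_CB$, with $C$ of infinite index in both $A$ and $B$, which has an automorphism $\varphi$ with $R(\varphi)=1$.
\end{restatable*}

We do not know whether such a group can be finitely presented, nor whether one WPD element can replace acylindricity in Theorem~\ref{thm:trees}.

Let us compare with the earlier work. The arguments of \cite{LL} and of the main body of \cite{FIMSW} produce a tree which the automorphism preserves up to scaling. The appendix of \cite{FIMSW} uses the invariant quasimorphisms of Fournier-Facio and Wade \cite{FW}, which are available because $\operatorname{Aut}(G)$ is acylindrically hyperbolic, a theorem of Genevois and Horbez \cite{GH}. More recently, Soroko and Vaskou \cite{SV} showed that it suffices for $\langle\operatorname{Inn}(G),\varphi\rangle$ to act on a hyperbolic space with $\operatorname{Inn}(G)$ non-elementary, and treated generalised Higman groups. Each of these methods needs a space on which $\varphi$ acts. We take from \cite{FIMSW} the idea of separating twisted classes by invariant quasimorphisms, but we construct the quasimorphisms without any such space. Our most general statement is the following. Here $L(\rho)=\inf_{x\in X}\max_{s\in S}d(x,\rho(s)x)$, for a fixed finite generating set $S$.

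\begin{restatable*}{thm}{general}
\label{thm:general}
Let $Q$ act acylindrically on a geodesic hyperbolic space $X$. Let $G$ be a finitely generated group, $\varphi$ an endomorphism of $G$ and $\rho\colon G\to Q$ a homomorphism such that $\rho_m=\rho\circ\varphi^m$ has non-elementary image for all $m\geq 0$. Suppose that one of the following holds.
\begin{enumerate}[(i)]
\item The sequence $L(\rho_m)$ is unbounded.
\item For some $g\in G$, the set of $m$ for which $\rho_m(g)$ is loxodromic has positive upper Banach density.
\end{enumerate}
Then the space of $\varphi$-invariant homogeneous quasimorphisms on $G$ is infinite dimensional, and $\varphi$ has exponential twisted conjugacy growth.
\end{restatable*}

Condition (ii) means that the set occupies a definite proportion of arbitrarily long intervals. It is automatic for trees. For automorphisms it is also automatic in other familiar settings.

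\begin{restatable*}{cor}{others}
\label{cor:others}
Let $G$ be a finitely generated group with a finite index subgroup which maps onto one of the following.
\begin{enumerate}[(i)]
\item A group which is not virtually cyclic and is hyperbolic relative to finitely many proper subgroups.
\item A subgroup, not virtually abelian, of the mapping class group of an orientable surface of finite type.
\end{enumerate}
Then every automorphism of $G$ has exponential twisted conjugacy growth. In particular, $G$ has property $R_\infty$.
\end{restatable*}

\begin{rem}
Relatively hyperbolic groups whose peripheral subgroups are not relatively hyperbolic were shown to have $R_\infty$ in \cite{FIMSW}. For the identity automorphism, exponential growth is due to Hull and Osin \cite{HO}. For injective endomorphisms of finitely generated non-abelian free groups, invariant quasimorphisms were recently obtained by a different method in \cite[Corollary 3.3]{SQ}. Corollary~\ref{cor:endo} extends this to all non-elementary hyperbolic groups.
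\end{rem}

The proof averages $f\circ\rho_m$ over a long interval of values of $m$, for a suitable quasimorphism $f$ on $Q$. The difficulty is to keep the averages bounded without making them vanish. We use the fact that $\rho_{m+n}(S)$ is obtained from $\rho_m(S)$ by a number of multiplications which is linear in $n$. Each multiplication can create only a bounded amount of periodicity (Lemma~\ref{lem:cost}). On the other hand, when $L(\rho_m)$ is unbounded, the images of a suitable test word supply linearly many orbits of axes (Lemma~\ref{lem:test}). Hence many of these axes are followed for only boundedly many periods by the images of the generators, throughout the interval. We let $f$ count patterns of long runs along those axes. Train tracks, JSJ decompositions and the Rips machine are not needed.

\section{Twisted Conjugacy and Quasimorphisms}

Throughout, $G$ is a group with a finite symmetric generating set $S$, and $|x|$ denotes word length. Maps and actions are written on the left.

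\subsection{Twisted conjugacy growth}

\begin{defn}\label{def:growth}
An endomorphism $\varphi$ of $G$ has \emph{exponential twisted conjugacy growth} if there is $\beta>1$ such that, for all large $n$, the ball of radius $n$ in $G$ meets at least $\beta^n$ twisted conjugacy classes.
\end{defn}

This does not depend on $S$, and it implies that $R(\varphi)=\infty$.

\begin{lemma}\label{lem:index}
Let $H\leq G$ have finite index and satisfy $\varphi(H)\leq H$. If $\varphi|_H$ has exponential twisted conjugacy growth, then so does $\varphi$.
\end{lemma}

\begin{proof}
Each orbit of the twisted action of $G$ is a union of at most $[G:H]$ orbits of $H$, and the inclusion of $H$ in $G$ is Lipschitz.
\end{proof}

\subsection{Invariant quasimorphisms}

A function $F\colon G\to\R$ is a \emph{quasimorphism} if its defect $\Delta(F)=\sup_{x,y}|F(xy)-F(x)-F(y)|$ is finite. It is \emph{homogeneous} if $F(x^n)=nF(x)$ for all $n\in\Z$, and \emph{$\varphi$-invariant} if $F\circ\varphi=F$. The formula $\|F\|=\Delta(F)+\max_{s\in S}|F(s)|$ defines a norm on homogeneous quasimorphisms, and $|F(x)|\leq\|F\|\,|x|$. The next lemma is a quantitative form of the criterion in \cite[Appendix B]{FIMSW}.

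\begin{lemma}\label{lem:criterion}
Let $C,\eta>0$ and $\beta>1$. Suppose that for all large $k$ there is a set $V_k\subseteq G$ of at least $\beta^k$ elements of length at most $Ck$, such that any distinct $v,v'\in V_k$ satisfy $|F(v)-F(v')|\geq\eta$ for some $\varphi$-invariant homogeneous quasimorphism $F$ with $\|F\|\leq C$. Then the conclusions of Theorem~\ref{thm:general} hold.
\end{lemma}

\begin{proof}
For such an $F$ we have $|F(wx\varphi(w)^{-1})-F(x)|\leq 2\Delta(F)\leq 2C$. So for a fixed integer $j>2C/\eta$, the elements $v^j$ with $v\in V_k$ lie in distinct twisted classes. This gives exponential growth.

In the dual of the space of $\varphi$-invariant homogeneous quasimorphisms, the evaluations at elements of $V_k$ form an $\eta/C$-separated subset of the ball of radius $Ck$. In finite dimension the size of such a set is bounded by a polynomial in $k$.
\end{proof}

\section{Hyperbolic Spaces and Group Actions}

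\subsection{Axes and projections}

Let $Q$ act by isometries on a geodesic $\delta$-hyperbolic space $X$. We assume that the action is \emph{acylindrical}: for each $\varepsilon$ there are $r,n$ such that, for any two points at distance at least $r$, at most $n$ elements move both by at most $\varepsilon$. For simplicial trees this agrees with the definition in the introduction, since such elements send a middle subsegment to boundedly many positions.

Write $\|q\|=\lim d(x,q^nx)/n$. By \cite[Lemma 2.2]{Bow}, every element either has bounded orbits or is \emph{loxodromic}, meaning that $\|q\|>0$, and the positive values of $\|q\|$ are bounded away from zero. We rescale $X$ so that they are at least $1$. By \cite[Theorem 1.1]{Osin}, a subgroup of $Q$ has bounded orbits, is virtually cyclic, or contains two loxodromic elements with disjoint pairs of fixed points in $\partial X$. In the last case it is \emph{non-elementary}.

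\emph{Unless we say otherwise, constants implicit in $O(\cdot)$ depend only on the action of $Q$ on $X$.} We say that a point is \emph{close} to a set if it is at distance $O(1)$ from it.

The \emph{axis} of a loxodromic element is the union of all $(1,c_0)$-quasi-geodesics joining its fixed points, where $c_0=c_0(\delta)$ is large enough for these to exist. It is at Hausdorff distance $O(1)$ from each of them. An element $q$ fixing both ends of an axis $\ell$ acts on it as a translation by $\pm\|q\|$, up to an error $O(1)$. The stabiliser $E(\ell)$ is virtually cyclic. The \emph{period} $\tau(\ell)\geq 1$ is the least translation length of a loxodromic element with axis $\ell$.

Let $\pi_\ell(x)=\{p\in\ell: d(x,p)\leq d(x,\ell)+1\}$. For $Y\subseteq X$ let $d_\ell(Y)$ be the diameter of $\pi_\ell(Y)$, and put
\[
d_\ell(x,y)=d_\ell(\{x,y\}),\qquad D_\ell(x,y)=\sup_{q\in Q}d_{q\ell}(x,y).
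\]
Both functions satisfy the triangle inequality, and $D_\ell$ is $Q$-invariant. The following facts are standard consequences of thin triangles and the Morse lemma; see \cite[III.H]{BH} for background. Part (iv) is usually called the Behrstock inequality.

\begin{lemma}\label{lem:facts}
Let $\ell,\ell'$ be axes and $x,y\in X$.
\begin{enumerate}[(i)]
\item $d_\ell(x,y)\leq d(x,y)+O(1)$.
\item If $q$ fixes both ends of $\ell$, then $d_\ell(x,qx)=\|q\|+O(1)$.
\item A geodesic $[x,y]$ has a possibly empty subsegment $R$, the \emph{run} of $\ell$, such that
\[
d_\ell(x',y')=|R\cap[x',y']|+O(1)\quad\text{for all }x',y'\in[x,y].
\]
If $R$ is non-empty, its points are close to $\ell$ and its endpoints are close to $\pi_\ell(x)$ and $\pi_\ell(y)$.
\item Either $\pi_\ell(x)$ is close to $\pi_\ell(\ell')$, or $\pi_{\ell'}(x)$ is close to $\pi_{\ell'}(\ell)$.
\item If $q$ has axis $\ell'$, then $d_\ell(\ell')=\limsup_n d_\ell(q^{-n}x,q^nx)+O(1)$.
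\end{enumerate}
\end{lemma}

We will often use the consequence of (i) and (iii) that $d_\ell(x',y')\leq d_\ell(x,y)+O(1)$ whenever $x'$ and $y'$ are close to $[x,y]$. The next lemma is also well known; compare \cite[Section 2]{Fuj2}.

\begin{lemma}\label{lem:overlap}
There is $\kappa\geq1$ such that any two distinct axes satisfy
\[
d_\ell(\ell')\leq\kappa\max\{\tau(\ell),\tau(\ell')\}\qquad\text{and}\qquad |E(\ell)\cap E(\ell')|\leq\kappa .
\]
\end{lemma}

\begin{proof}
Let $g,h$ realise the periods of $\ell,\ell'$, and let $\tau$ be the larger period. The axes fellow travel along a stretch of length $d_\ell(\ell')-O(1)$. For $0\leq i\leq n$, the commutator $[g^i,h]$ moves by $O(1)$ each point of this stretch which is further than $(n+1)\tau+O(1)$ from its ends. The error does not depend on $n$. Choose $n$ by acylindricity. If $d_\ell(\ell')/\tau$ is large, then two of the commutators coincide. So $h$ commutes with a non-trivial power of $g$, and $\ell=\ell'$.

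A subgroup of index at most $4$ in $E(\ell)\cap E(\ell')$ fixes the ends of both axes. It contains no loxodromic element, so it moves each point of $\ell$ by $O(1)$. Acylindricity bounds its order.
\end{proof}

\begin{lemma}\label{lem:powers}
Let $\ell$ be an axis and $o\in X$. If $q\in Q$ is not a loxodromic element with axis $\ell$, then
\[
d_\ell(\langle q\rangle o)=O\big(D_\ell(o,qo)+\tau(\ell)\big).
\]
\end{lemma}

\begin{proof}
Put $D=D_\ell(o,qo)$, so that $d_\ell(q^{j-1}o,q^jo)\leq D$ for all $j$. If $q\ell=\ell$, then $\|q\|=0$ and we apply Lemma~\ref{lem:facts}(ii) to the even powers of $q$. Otherwise, apply Lemma~\ref{lem:facts}(iv) to $\ell$, $q\ell$ and $q^jo$. For each $j$, either $\pi_\ell(q^jo)$ is close to $\pi_\ell(q\ell)$, or $\pi_\ell(q^{j-1}o)$ is close to $\pi_\ell(q^{-1}\ell)$. These two sets have diameter at most $\kappa\tau(\ell)$. Thus the sequence $\pi_\ell(q^jo)$ stays in the union of two balls of radius $O(D+\tau(\ell))$, and it moves by at most $D$ at each step.
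\end{proof}

\subsection{Separated families}

\begin{defn}
A \emph{separated family} is a $Q$-invariant set $\cA$ of axes with a $Q$-invariant weight $w\colon\cA\to[1,\infty)$, such that $d_\ell(\ell')\leq w(\ell)$ for all distinct $\ell,\ell'\in\cA$. We then write
\[
\hd_\ell=d_\ell/w(\ell),\qquad \hd(x,y)=\sup_{\ell\in\cA}\hd_\ell(x,y).
\]
\end{defn}

We need a local-to-global statement of a kind familiar from projection complexes \cite{BBF}.

\begin{lemma}[Chain Lemma]\label{lem:chain}
Let $(\cA,w)$ be separated and let $B\geq1$. For $i\in\Z$ let $\ell_i\in\cA$ and $x_i,y_i\in\ell_i$, with $\ell_i\neq\ell_{i+1}$ and $\hd(y_i,x_{i+1})\leq B$. Suppose that all the numbers $e_i=\hd_{\ell_i}(x_i,y_i)$ exceed a sufficiently large constant multiple of $B$.
\begin{enumerate}[(i)]
\item We have $\hd_{\ell_i}(\ell_j\cup\{x_i\})=O(B)$ for $j<i$, and $\hd_{\ell_i}(\ell_j\cup\{y_i\})=O(B)$ for $j>i$. In particular, the $\ell_i$ are distinct.
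\item For $a<b$, a geodesic $\gamma=[x_a,x_b]$ contains disjoint subsegments $R_a,\dots,R_{b-1}$, in this order, with $|R_i|/w(\ell_i)=e_i+O(B)$. For $x,y\in\gamma$ and $a\leq i<b$,
\[
\hd_{\ell_i}(x,y)=|R_i\cap[x,y]|/w(\ell_i)+O(B),
\]
while $\hd_\ell(x,y)=O(B)$ for every other $\ell\in\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:facts}(iv) there is $\theta=O(1)$ such that
\[
\min\{\hd_\ell(\{p\}\cup\ell'),\ \hd_{\ell'}(\{p\}\cup\ell)\}\leq\theta
\]
for all $p\in X$ and distinct $\ell,\ell'\in\cA$. We may take $\theta\geq1$. Let $p\in\ell_j$. We claim that $\hd_{\ell_i}(\{p\}\cup\ell_{i-1})\leq\theta$ for all $i>j$. For $i=j+1$ this holds by separation. If it holds for $i$, then $\hd_{\ell_i}(p,x_i)\leq\theta+B$, so $\hd_{\ell_i}(p,x_{i+1})\geq e_i-\theta-2B>\theta$. The displayed inequality now gives the claim for $i+1$. This proves the first half of (i), and the second is symmetric.

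By (i), $\hd_{\ell_i}(x_a,x_b)$ is $e_i+O(B)$ if $a\leq i<b$ and is $O(B)$ otherwise. For $a\leq i<b$, let $R_i'$ be the run of $\ell_i$ in $\gamma$. If $j<i$ and $p\in R_j'$, then $p$ is close to $\ell_j$, so $\hd_{\ell_i}(x_a,p)=O(B)$. Hence removing an initial piece of length $O(B)w(\ell_i)$ from $R_i'$ leaves a segment $R_i$ which lies after all $R_j'$ with $j<i$.

It remains to consider an axis $\ell\in\cA$ different from all the $\ell_i$. Its run contains no $R_i$, because $\hd_{\ell_i}(\ell)\leq1$. So the run lies in a subsegment of $\gamma$ whose endpoints are close to $\ell_i\cup\ell_{i+1}$ for some $i$. Finally, $\hd_\ell(\ell_i\cup\ell_{i+1})\leq B+2$.
\end{proof}

\subsection{Counting quasimorphisms}

We recall a construction of Fujiwara \cite{Fuj1}. We include the proof because we count infinitely many orbits of segments at once.

Let $\cP$ be a $Q$-invariant set of oriented geodesic segments of length at least $2$. If a path is given as a finite concatenation of geodesic pieces, its \emph{cost} is its length minus the number of pieces which lie in $\cP$. Let $d_\cP(x,y)$ be the infimal cost of a path from $x$ to $y$, and put $c_\cP=d-d_\cP\geq0$.

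\begin{lemma}\label{lem:counting}
The following hold, with constants independent of $\cP$.
\begin{enumerate}[(i)]
\item If $[x,y]$ contains $j$ disjoint members of $\cP$, oriented from $x$ to $y$, then $c_\cP(x,y)\geq j$.
\item There is a path from $x$ to $y$ with at least $c_\cP(x,y)-1$ pieces in $\cP$, and an order-preserving map from this path to $[x,y]$ which moves points by $O(1)$.
\item The function $f_\cP(q)=\lim_j \frac1j\big(c_\cP(o,q^jo)-c_\cP(q^jo,o)\big)$ is a homogeneous quasimorphism on $Q$ of defect $O(1)$, and it does not depend on $o\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. Take a path of cost at most $d_\cP(x,y)+1$. It has at least $c_\cP(x,y)-1$ pieces in $\cP$. Subdividing a piece raises the cost by at most $1$, and cost is always at least half of length. Hence the subpath between any two points $p,p'$ has length at most $2d(p,p')+6$. The Morse lemma gives (ii). It also shows that $d_\cP(x,y)=d_\cP(x,p)+d_\cP(p,y)+O(1)$ for $p\in[x,y]$.

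Thus $\psi(x,y)=c_\cP(x,y)-c_\cP(y,x)$ is invariant, antisymmetric, Lipschitz in each variable and additive along geodesics up to $O(1)$. As triangles are thin, $\psi(x,y)+\psi(y,y')=\psi(x,y')+O(1)$ for all $x,y,y'$. So $q\mapsto\psi(o,qo)$ is a quasimorphism of defect $O(1)$, and $f_\cP$ is its homogenisation.
\end{proof}

\section{Periodicity and Iterated Endomorphisms}

\subsection{The cost of long runs}

Multiplying two elements can double the longest run along an orbit of axes. The next lemma says that this cannot happen for many orbits at once. It is a geometric relative of the principle, used in grammar-based compression, that writing an $n$-th power costs about $\log n$ multiplications; see for instance \cite{Jez}. We write $a^+=\max\{a,0\}$.

\begin{lemma}\label{lem:cost}
There is a constant $\sigma\geq1$ with the following property. Let $x_1,x_2,x_3\in X$, let $\ell_1,\dots,\ell_r$ be axes in distinct $Q$-orbits, and let
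\[
M_j\geq\max\{D_{\ell_j}(x_1,x_2),\ D_{\ell_j}(x_2,x_3),\ \sigma\tau(\ell_j)\}.
\]
Then
\[
\sum_{j=1}^r\frac{\big(D_{\ell_j}(x_1,x_3)-M_j-\sigma\big)^+}{M_j}\leq 8.
\]
\end{lemma}

\begin{proof}
The implicit constants below do not depend on $\sigma$, which we take to be large compared with them. Discard the indices whose term vanishes, and write $\tau_j=\tau(\ell_j)$. Identify $[x_1,x_3]$ with an interval in $\R$ so that points $\leq 0$ are close to $[x_1,x_2]$ and points $\geq0$ are close to $[x_2,x_3]$.

Replace $\ell_j$ by a translate whose run $R_j$ in $[x_1,x_3]$ satisfies
\begin{equation}\label{eq:record}
|R_j|\geq D_{\ell_j}(x_1,x_3)-O(1)\geq M_j+\sigma-O(1).
\end{equation}
The negative and positive parts of $R_j$ each have length at most $M_j+O(1)$. Therefore $R_j=[-a_j,b_j]$ with $0<a_j,b_j\leq 2M_j$, and the $j$-th numerator is at most $\min\{a_j,b_j\}$. By symmetry, it is enough to keep only the indices with $a_j\geq b_j$ and to prove that $\sum b_j/M_j\leq4$. Number these so that $\tau_1\leq\tau_2\leq\cdots$. Note that $a_j\geq M_j/2\geq\sigma\tau_j/2$.

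Let $i<j$. The runs $R_i$ and $R_j$ overlap in length at least $\min\{a_i,a_j\}$, which is therefore $O(\tau_j)$ by Lemma~\ref{lem:overlap}. As $\sigma$ is large, it follows that
\begin{equation}\label{eq:geometric}
a_i=O(\tau_j),\qquad\text{and so}\qquad M_i\leq 2a_i\leq M_j/2 .
\end{equation}

We claim that $b_j\leq b_1$ for all $j$. Suppose that $b_j>b_1$. By \eqref{eq:geometric} we have $|R_1|\leq 2a_1=O(\tau_j)$, and hence $R_1\subseteq R_j$. Choose an element of $E(\ell_j)$ which translates in the negative direction by an amount in $[b_1,b_1+\tau_j)$. It takes the endpoints of $R_1$ close to the interval $[-|R_1|-\tau_j,0]\subseteq R_j$, and thus close to $[x_1,x_2]$. So $M_1\geq D_{\ell_1}(x_1,x_2)\geq|R_1|-O(1)$, which contradicts \eqref{eq:record}.

By the claim and \eqref{eq:geometric}, $\sum b_j/M_j\leq 2M_1\sum 1/M_j\leq4$.
\end{proof}

\subsection{Test words}

We now find words whose axes almost determine a homomorphism. They play a role like that of the C-test words of S.~V.~Ivanov \cite{SIv} in free groups. Two homomorphisms $G\to Q$ are \emph{conjugate} if they differ by an inner automorphism of $Q$.

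\begin{lemma}\label{lem:test}
There are constants $L_0,C_0$ and a finite set $\mathcal Z\subseteq G$ with the following property. To each homomorphism $\rho\colon G\to Q$ with non-elementary image and $L(\rho)\geq L_0$ one can assign $z_\rho\in\mathcal Z$ so that:
\begin{enumerate}[(i)]
\item $\rho(z_\rho)$ is loxodromic, and its axis $Z_\rho$ has period at least $L(\rho)$;
\item the homomorphisms $\rho$ for which $Z_\rho$ lies in a given $Q$-orbit belong to at most $C_0$ conjugacy classes.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L=L(\rho)$. By \cite[Theorem 1.4]{BF} there is $g\in S\cup S^2$ with $\|\rho(g)\|\geq L-O(1)$. So for $L_0$ large, $L/2\leq\|\rho(g)\|\leq2L$. Let $A$ be the axis of $\rho(g)$. As the image is non-elementary, there is $h\in S$ with $\rho(h)A\neq A$. For each $s\in S$ choose $s'\in\{s,sh\}$ with $\rho(s')A\neq A$. For a large integer $\nu$, independent of $\rho$, put
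\begin{equation}\label{eq:test}
z=z_\rho=(g^\nu h)(g^{\nu+1}h)\prod_{s\in S}(g^\nu s'g^\nu h).
\end{equation}
There are finitely many possibilities for the data $g,h,(s')_{s\in S}$. The bracketed factors generate $G$.

Read \eqref{eq:test} as $z=\prod_{i=0}^{r-1}g^{\nu_i}h_i$, where $r=2|S|+2$, and extend $\nu_i,h_i$ periodically to $i\in\Z$. Define $u_0=1$, $u_{i+1}=u_ig^{\nu_i}h_i$ and $\ell_i=\rho(u_i)A$. Then $\ell_i\neq\ell_{i+1}$ and $\rho(z)\ell_i=\ell_{i+r}$. Let $\lambda$ be the power of $2$ with $L\leq\lambda<2L$. By Lemma~\ref{lem:overlap}, the set $\cA_\lambda$ of axes of period at most $2\lambda$ is separated for the constant weight $2\kappa\lambda$.

Choose a point $o$ moved at most $2L$ by $\rho(S)$, and let $p\in\pi_A(o)$. By Lemma~\ref{lem:facts}(ii) and (iii), $p$ is close to $[o,\rho(g)o]$. Hence $d(p,\rho(h_i)p)=O(L)$. We apply the Chain Lemma with $x_i=\rho(u_i)p$ and $y_i=\rho(u_ig^{\nu_i})p$. Here $B=O(1)$ independently of $\nu$, and $e_i\geq\nu/(8\kappa)-O(1)$. It follows that $\rho(z)$ has unbounded orbits, so it is loxodromic, with axis $Z$ say. For $\nu$ large, the Chain Lemma and Lemma~\ref{lem:facts}(v) give
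\begin{equation}\label{eq:decode}
\{\ell_i:i\in\Z\}=\{\ell\in\cA_\lambda:\hd_\ell(Z)\geq\sqrt\nu\}.
\end{equation}
Now $Z\neq A$, since $\rho(z)A=\ell_r\neq A$, and $d_A(Z)>2\kappa\lambda\geq\kappa\tau(A)$. So Lemma~\ref{lem:overlap} gives $\tau(Z)>2\lambda$, proving (i).

For (ii), we may conjugate the homomorphisms, keeping their data, so that they all have the same axis $Z$. Since $L\leq\tau(Z)\leq|z|L$, there are boundedly many possibilities for $\lambda$. Fix $\lambda$ and the data. Then the set $\{\ell_i\}$ is determined by \eqref{eq:decode}. By Lemma~\ref{lem:chain}(i), for distinct $i,j,k$ the index $j$ lies between $i$ and $k$ exactly when $\hd_{\ell_j}(\ell_i\cup\ell_k)\geq\sqrt\nu$. So the numbering is determined up to shift and reversal. Conjugating $\rho$ by $\rho(z)$ preserves $Z$ and shifts the numbering by $r$. We are left with at most $2r$ possible sequences $(\ell_i)$, and we fix one.

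If $u_i$ is an initial product of the bracketed factors in \eqref{eq:test}, then $h_{i-1}=h=h_{-1}$. Hence $\rho(u_i)$ takes $(\ell_{-1},\ell_0)=(\rho(h)^{-1}A,A)$ to $(\ell_{i-1},\ell_i)$. By Lemma~\ref{lem:overlap} there are at most $\kappa$ possibilities for $\rho(u_i)$. These elements $u_i$ generate $G$, so there are at most $\kappa^r$ possibilities for $\rho$.
\end{proof}

\subsection{Axes which the generators avoid}

\begin{prop}\label{prop:windows}
Assume the hypotheses of Theorem~\ref{thm:general}. There are $z\in G$, $N\geq1$ and $\varepsilon>0$ such that, for arbitrarily long intervals $I\subseteq\N$, there is a separated family $\cA$ with weight $w=N\tau$ satisfying the following.
\begin{enumerate}[(a)]
\item For each $m\in I$ there is $o\in X$ with $\hd(o,\rho_m(s)o)\leq1$ for all $s\in S$.
\item For at least $\varepsilon|I|$ values of $m\in I$, the element $\rho_m(z)$ is loxodromic with axis in $\cA$.
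\end{enumerate}
\end{prop}

\begin{proof}
Write $L_m=L(\rho_m)$. Suppose first that $L_m<\Lambda$ for all $m$, so that hypothesis (ii) holds. Take $z=g$, and let $\cA$ consist of all axes of period at most $|g|\Lambda$. Then (b) holds by hypothesis. For $N$ large, separation follows from Lemma~\ref{lem:overlap} and (a) from Lemma~\ref{lem:facts}(i).

Now suppose that $L_m$ is unbounded. The $\rho_m$ are then pairwise non-conjugate, as otherwise $L_m$ would be eventually periodic. Choose an integer $K\geq2$ with $|\varphi(s)|\leq K$ for all $s\in S$, so that $L_{m+1}\leq KL_m$. In the rest of this proof, constants may depend on $G,S$ and $K$, but not on the large integer $n$.

Choose $m_1$ with $L_{m_1}\geq K^nn$. Let $m_0$ be least such that $L_m\geq n$ for $m_0\leq m\leq m_1$. As $n$ is large we have $m_0>0$, so $L_{m_0}<Kn$ and hence $m_1-m_0\geq n$. Put $I=\{m_0,\dots,m_0+n-1\}$, and choose a point $o$ moved at most $Kn$ by $\rho_{m_0}(S)$.

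By Lemma~\ref{lem:test} there are $z\in\mathcal Z$ and $J\subseteq I$, with $|J|\geq n/(C_0|\mathcal Z|)$, such that the elements $\rho_j(z)$ for $j\in J$ have axes $Z_j$ in distinct orbits, with periods $\tau_j\geq n$. One choice of $z$ works for infinitely many $n$.

Each element of $\rho_{m+1}(S)$ is a product of at most $K$ elements of $\rho_m(S)$. So there is a list $q_1,\dots,q_T$, with $T=O(n)$, which begins with $\rho_{m_0}(S)$, contains $\rho_m(S)$ for all $m\in I$, and in which every term after the first $|S|$ is a product of two earlier ones. For $j\in J$ and $|S|\leq i\leq T$ put
\[
M_j(i)=\max\Big\{\sigma\tau_j,\ \max_{i'\leq i}D_{Z_j}(o,q_{i'}o)\Big\},\qquad
\Phi(i)=\sum_{j\in J}\log\frac{M_j(i)}{\tau_j}.
\]
Since $\tau_j\geq n$, the choice of $o$ gives $\Phi(|S|)=O(n)$. If $q_{i+1}=qq'$ with $q,q'$ earlier terms, apply Lemma~\ref{lem:cost} to the points $o,qo,qq'o$. Using $\log(1+x)\leq x$ we obtain
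\[
\Phi(i+1)-\Phi(i)\leq\sum_{j\in J}\frac{\big(D_{Z_j}(o,q_{i+1}o)-M_j(i)\big)^+}{M_j(i)}\leq 8+\sum_{j\in J}\frac1{\tau_j}\leq9 .
\]
Hence $\Phi(T)=O(n)=O(|J|)$. The summands are non-negative, so $M_j(T)=O(\tau_j)$ for at least half of the $j\in J$. Let $\cA$ be the union of the orbits of the corresponding axes. Then (b) holds, and
\[
D_\ell(o,\rho_m(s)o)=O(\tau(\ell))\qquad(\ell\in\cA,\ m\in I,\ s\in S).
\]
This gives (a) for a large constant $N$. Finally, let $\ell,\ell'\in\cA$ be distinct. After translating both, $\ell'=Z_j$ for some $j\in J$. By Lemmas~\ref{lem:facts}(v) and~\ref{lem:powers},
\[
d_\ell(\ell')\leq d_\ell(\langle\rho_j(z)\rangle o)+O(1)=O(|z|\,\tau(\ell)).
\]
So $(\cA,N\tau)$ is separated for a large constant $N$.
\end{proof}

\section{Construction of Invariant Quasimorphisms}

\subsection{Patterns of runs}

Fix $z\in G$, $h\in S$ and $N\geq1$. In this subsection, implicit constants may also depend on $|z|$ and $N$. Let $t$ be an integer which is large compared with these constants. For a word $W=(n_0,\dots,n_{k-1})$ in the letters $2$ and $4$, with $k\geq2$, put
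\[
v_W=\big(z^{t^{n_0}}h\big)\big(z^{t^{n_1}}h\big)\cdots\big(z^{t^{n_{k-1}}}h\big)\in G.
\]

\begin{defn}
Let $(\cA,N\tau)$ be a separated family. An oriented geodesic segment belongs to $\cP_W$ if it has a subdivision $p_0,\dots,p_k$, and there are distinct $A_0,\dots,A_{k-1}\in\cA$, such that
\[
\hd_{A_j}(p_j,p_{j+1})\geq t^{n_j-1}\quad(0\leq j<k)
\]
and $\hd_\ell(p_0,p_k)\leq t$ for every other $\ell\in\cA$. We write $c_W$ and $f_W$ for $c_{\cP_W}$ and $f_{\cP_W}$.
\end{defn}

Choose a set $\cW_k$ of words of length $k$, all with the same number of $4$'s, such that no member is a cyclic permutation of another member, or of the reverse of any member, itself included. At most $k2^{k/2+1}$ words are cyclic permutations of their own reverse. So we can arrange that
\begin{equation}\label{eq:words}
|\cW_k|\geq\frac{2^k-k2^{k/2+1}}{2k(k+1)}.
\end{equation}

Call a homomorphism $\rho\colon G\to Q$ \emph{active} if $\rho(z)$ is loxodromic with axis $A\in\cA$ and $\rho(h)A\neq A$.

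\begin{lemma}\label{lem:evaluate}
Suppose that $\rho\colon G\to Q$ and $o\in X$ satisfy $\hd(o,\rho(s)o)\leq1$ for all $s\in S$. Let $W,W'\in\cW_k$. The following hold, with constants independent of $t,k,W,W',\cA$ and $\rho$.
\begin{enumerate}[(i)]
\item $|f_W(\rho(s))|=O(1)$ for $s\in S$.
\item If $\rho$ is not active, then $|f_W(\rho(v_{W'}))|=O(1/t)$.
\item If $\rho$ is active, then $f_W(\rho(v_W))\geq1$, and $f_W(\rho(v_{W'}))=0$ for $W'\neq W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an upper bound. Let $x=y_0,\dots,y_r=y$ be points with $\hd(y_{i-1},y_i)=O(1)$. By Lemma~\ref{lem:counting}(ii), $[x,y]$ contains at least $k(c_W(x,y)-1)$ subsegments $J$ with disjoint interiors, each lying in the run of some $\ell\in\cA$ and having length at least $(t-O(1))w(\ell)$.

Let $\bar y_i$ be a nearest point of $[x,y]$ to $y_i$. The points $\bar y_{i-1},\bar y_i$ are either close to each other or both close to $[y_{i-1},y_i]$, so $\hd(\bar y_{i-1},\bar y_i)=O(1)$. The segments $[\bar y_{i-1},\bar y_i]$ cover $[x,y]$, and each meets $J$ in length $O(w(\ell))$. So the number of points $\bar y_i$ in the interior of $J$ is at least a constant multiple of $t$. Hence $c_W(x,y)\leq1+O(r/kt)$. Applying this to the pairs $(o,q^jo)$ and $(q^jo,o)$, we find that
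\begin{equation}\label{eq:upper}
|f_W(q)|=O(r/kt)\quad\text{if }q=q_1\cdots q_r\text{ with }\hd(o,q_io)=O(1).
\end{equation}
In particular, (i) holds.

(ii) If $\rho(z)$ is not a loxodromic element with axis in $\cA$, then Lemma~\ref{lem:powers} gives $\hd(o,\rho(z^ah)o)=O(1)$ for all $a$. So \eqref{eq:upper} applies with $r=k$. Otherwise $\rho(z)$ and $\rho(h)$ preserve an axis $A\in\cA$, and so does $q=\rho(v_{W'})$. For $p\in A$, every $\ell\in\cA$ other than $A$ has $\hd_\ell(p,q^jp)\leq1$. A member of $\cP_W$ involves at least two axes, so Lemma~\ref{lem:counting}(ii) shows that $c_W(p,q^jp)$ and $c_W(q^jp,p)$ are at most $1$. Thus $f_W(q)=0$.

(iii) Let $A$ be the axis of $\rho(z)$ and let $p\in\pi_A(o)$. As $\|\rho(z)\|\geq1$, the point $p$ is close to $[o,\rho(z)^ao]$ for some $a=O(1)$. Hence $\hd(o,p)=O(1)$, and so $\hd(p,\rho(h)p)=O(1)$. Also
\[
w(A)/N\leq\|\rho(z)\|\leq d_A(o,\rho(z)o)+O(1)=O(w(A)).
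\]
Extend $W'=(n_i')$ periodically to $i\in\Z$. Put $u_0=1$, $u_{i+1}=u_iz^{t^{n_i'}}h$ and
\[
\ell_i=\rho(u_i)A,\qquad x_i=\rho(u_i)p,\qquad y_i=\rho\big(u_iz^{t^{n'_i}}\big)p.
\]
The Chain Lemma applies with $B=O(1)$, and $e_i$ is within a bounded factor of $t^{n_i'}$. For $b\geq1$, consider the geodesic $\gamma$ from $p=x_0$ to $\rho(v_{W'})^bp=x_{bk}$, with its subsegments $R_i$.

If $W'=W$, then for $0\leq a<b$ the segment from the start of $R_{ak}$ to the end of $R_{ak+k-1}$ belongs to $\cP_W$. So $c_W(x_0,x_{bk})\geq b$.

Conversely, suppose that $c_W(x_0,x_{bk})>1$. By Lemma~\ref{lem:counting}(ii), there are points $p_0,\dots,p_k$ in order on $\gamma$, and distinct axes $A_j$, which satisfy the inequalities defining $\cP_W$ up to $O(1)$. By the Chain Lemma $A_j=\ell_{i_j}$, where $R_{i_j}$ meets $[p_j,p_{j+1}]$. Thus $i_0<\dots<i_{k-1}$. These indices are consecutive, since a skipped index $i$ would give $R_i\subseteq[p_0,p_k]$ and hence $e_i\leq t+O(1)$. Moreover, if $n_j=4$ then $e_{i_j}\geq t^3-O(1)$, so $n'_{i_j}=4$. As $W$ and $W'$ have equally many $4$'s, $W$ is a cyclic permutation of $W'$. Therefore $W=W'$.

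In the same way, $c_W(x_{bk},x_0)>1$ would make $W$ a cyclic permutation of the reverse of $W'$, which is excluded. Dividing by $b$ and letting $b\to\infty$ proves (iii).
\end{proof}

\subsection{Averaging}

\general

\begin{proof}
Take $z,N,\varepsilon$ from Proposition~\ref{prop:windows}, together with intervals $I_n$ and families $\cA_n$ such that $|I_n|\to\infty$. No $\rho_m(G)$ preserves an axis. So, after passing to a subsequence, there is $h\in S$ such that the proportion of $m\in I_n$ for which $\rho_m$ is active with respect to $\cA_n$ converges to some $\mu\geq\varepsilon/|S|$. Fix $t$ so large that Lemma~\ref{lem:evaluate} applies and the bound in its part (ii) is at most $\mu/3$.

Let $f_{W,n}$ be the quasimorphism defined by $W\in\cW_k$ and $\cA_n$. By Lemmas~\ref{lem:counting}(iii) and~\ref{lem:evaluate}(i), there is a constant $C$ such that $\|f_{W,n}\circ\rho_m\|\leq C$ for all $k,W,n$ and all $m\in I_n$. For a non-principal ultrafilter $\omega$ we may therefore define
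\[
F_W(x)=\lim_{n\to\omega}\frac1{|I_n|}\sum_{m\in I_n}f_{W,n}(\rho_m(x)).
\]
This is a homogeneous quasimorphism with $\|F_W\|\leq C$. Since $\rho_m\circ\varphi=\rho_{m+1}$, the sums for $x$ and for $\varphi(x)$ differ by at most $C(|x|+|\varphi(x)|)$. Hence $F_W$ is $\varphi$-invariant.

By Lemma~\ref{lem:evaluate}, $F_W(v_W)\geq2\mu/3$, while $|F_W(v_{W'})|\leq\mu/3$ for all other $W'\in\cW_k$. Also $|v_W|\leq k(t^4|z|+1)$. In view of \eqref{eq:words}, Lemma~\ref{lem:criterion} applies to $V_k=\{v_W:W\in\cW_k\}$.
\end{proof}

\section{\texorpdfstring{$R_\infty$}{R-infinity} for Groups Acting on Trees and Related Groups}

\subsection{Acylindrical trees}

A finitely generated subgroup $P\leq Q$ has \emph{short loxodromics} if there is $M$ such that, for every finite generating set of $P$, some element of length at most $M$ is loxodromic. This condition appears in \cite{Fuj2}.

\begin{lemma}\label{lem:short}
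If a finitely generated group $H$ maps onto a non-elementary subgroup $P\leq Q$ with short loxodromics, then the conclusions of Theorem~\ref{thm:general} hold for every automorphism of $H$.
\end{lemma}

\begin{proof}
Every $\rho_m$ takes a fixed finite generating set of $H$ to a generating set of $P$. So it takes some element of the ball of radius $M$ in $H$ to a loxodromic element. This ball is finite, so hypothesis (ii) of Theorem~\ref{thm:general} holds.
\end{proof}

\maintrees

\begin{proof}
As $G$ is finitely generated, the given subgroup contains a characteristic subgroup $H$ of finite index in $G$. The image of $H$ in the quotient is still non-elementary. By Serre's lemma \cite[I.6.5]{Serre}, finitely many isometries of a tree have a common fixed point if they and their pairwise products all have fixed points. So the image of $H$ has short loxodromics, with $M=2$. Now apply Lemmas~\ref{lem:short} and~\ref{lem:index}.
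\end{proof}

\begin{rem}
A finitely generated group with infinitely many ends splits over a finite subgroup by Stallings' theorem, and its action on the Bass--Serre tree is acylindrical and non-elementary. So we recover the main theorem of \cite{FIMSW} and its extension to inaccessible groups.
\end{rem}

\malnormal

\begin{proof}
In the Bass--Serre tree, a segment of length $3$ has an interior vertex whose stabiliser is conjugate to $A$. By malnormality, the segment has trivial pointwise stabiliser. So Theorem~\ref{thm:trees} applies unless $G$ is virtually cyclic. In that case $C$ has index $2$ in both factors, so it is both normal and malnormal in $A$, and hence trivial. Then $G$ is infinite dihedral and has $R_\infty$; see \cite[Appendix A]{FIMSW}.
\end{proof}

\subsection{Relatively hyperbolic groups and mapping class groups}

\others

\begin{proof}
(i) This class of groups is closed under passing to finite index subgroups. So a characteristic finite index subgroup of $G$ maps onto a group $P$ in the class. The action of $P$ on its relative Cayley graph is acylindrical \cite[Proposition 5.2]{Osin}. Its loxodromic elements are those of infinite order which are not conjugate into a peripheral subgroup \cite{Osin2}. By \cite[Proposition 5.1]{Xie}, such an element can be found with length bounded independently of the finite generating set. As $P$ is not virtually cyclic, it is non-elementary, and Lemmas~\ref{lem:short} and~\ref{lem:index} apply.

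(ii) By the structure theory in \cite{NIv}, the given subgroup has a finite index subgroup which preserves a connected subsurface $\Sigma$, and whose image in the mapping class group of $\Sigma$ contains two independent pseudo-Anosov elements. If $\Sigma$ is a torus with at most one puncture or a sphere with four punctures, this image is virtually free and Theorem~\ref{thm:trees} applies. Otherwise we use the action on the curve graph of $\Sigma$, which is acylindrical \cite{Bow}. By \cite{Man}, a finitely generated subgroup containing a pseudo-Anosov element contains one whose length, in any finite generating set, is bounded in terms of $\Sigma$. We conclude as in Theorem~\ref{thm:trees}.
\end{proof}

\subsection{Endomorphisms}

\begin{cor}\label{cor:endo}
Let $\varphi$ be an endomorphism of a finitely generated group $G$ such that no $\varphi^m(G)$ is virtually cyclic. Suppose that $G$ is hyperbolic, or that $G$ acts acylindrically on a simplicial tree in which no $\varphi^m(G)$ fixes a point. Then the conclusions of Theorem~\ref{thm:general} hold.
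\end{cor}

\begin{proof}
Take $\rho$ to be the identity. For a tree, hypothesis (ii) follows from Serre's lemma. If $G$ is hyperbolic, let $X$ be its Cayley graph. If $L(\varphi^m)$ is bounded, then the $\varphi^m$ lie in finitely many conjugacy classes. One of these occurs with positive upper density, which gives hypothesis (ii).
\end{proof}

\section{Appendix A: An Amalgam with One Twisted Conjugacy Class}

We construct a group of sequences of tree automorphisms, on which $\varphi$ acts as the shift. Countably many elements are encoded in a single generator and recovered as commutators, a device used by Galvin \cite{Gal} for permutations and by Calegari and Freedman \cite{CF} for homeomorphisms. Here the elements to be encoded depend on the generator itself, so we obtain it as the fixed point of a contraction.

\subsection{Automorphisms of a regular tree}

Let $T$ be the Bass--Serre tree of $\Z*\Z$, which is regular of countably infinite valence. Let $\Gamma$ be the group of automorphisms of $T$ preserving each class of the bipartition. Fix a vertex $o$. In this appendix we write $|q|=d(o,qo)$ for $q\in\Gamma$. We write $q\equiv_pq'$ if $q$ and $q'$ agree on the ball of radius $p$ about $o$, a condition which is empty for $p<0$. By following a point through a product, one sees that
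\begin{equation}\label{eq:precision}
q_i\equiv_pq_i'\ \text{ for all }i\quad\Longrightarrow\quad \prod_i q_i^{\pm1}\equiv_{p-\sum_i|q_i|}\prod_i (q_i')^{\pm1},
\end{equation}
with the same signs on both sides.

Let $t\in\Gamma$ be a translation of length $2$ whose axis contains $o$. Let $H_j$, for $j\in\Z$, be the vertex sets of the components of $T\setminus\{o\}$ which miss this axis, and let $H$ be their union. The sets $t^kH$ are pairwise disjoint. Choose $r\in\Gamma$ supported in $H$ with $rH_j=H_{j+1}$ for all $j$. Let $U\leq\Gamma$ consist of the elements supported in $H_0$. For $b\in U$, the element $b^*=\prod_{j\geq0}r^jbr^{-j}$ is supported in $H$ and satisfies
\begin{equation}\label{eq:swindle}
[b^*,r]=b^*r(b^*)^{-1}r^{-1}=b .
\end{equation}
The map $b\mapsto b^*$ respects each relation $\equiv_p$.

\begin{lemma}\label{lem:factor}
There are $f_1,\dots,f_{20}\in\Gamma$, $\epsilon_1,\dots,\epsilon_{20}\in\{0,1\}$ and an integer $c\geq1$ with the following property. For each integer $D\geq1$ there are maps $\beta^D_j\colon\{q\in\Gamma:|q|\leq D\}\to U$ such that
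\[
q=\prod_{j=1}^{20}(t^{\epsilon_jD}f_j)\,\beta_j^D(q)\,(t^{\epsilon_jD}f_j)^{-1},
\]
and $q\equiv_pq'$ implies $\beta^D_j(q)\equiv_{p-c}\beta^D_j(q')$.
\end{lemma}

\begin{proof}
The stabiliser of an edge is the direct product of the groups supported on its two sides. The vertices on each side lie in a $\Gamma$-translate of $H_0$, so each factor lies in a conjugate of $U$.

Let $e,e'$ be distinct edges at $o$. The stabiliser $\Gamma_o$ induces all permutations of the edges at $o$, and it follows that $\Gamma_o=\Gamma_e\Gamma_{e'}\Gamma_e$. Next, $\Gamma_o$ is transitive on each sphere about $o$, and the stabiliser of $t^Do$ can move $o$ by any even distance up to $4D$. Hence
\[
\{q:|q|\leq D\}\subseteq\Gamma_o\,(t^D\Gamma_ot^{-D})\,\Gamma_o .
\]
So each such $q$ is a product of $18$ factors of the required form, with $f_j$ and $\epsilon_j$ independent of $q$ and $D$.

Choose a representative $\bar q$ of each coset $q\Gamma_e$ with $|q|\leq D$, and one such expression for $\bar q$. This defines $\beta_j^D(q)$ for $j\leq18$. The last two factors are the components of $\bar q^{-1}q\in\Gamma_e$ on the two sides of $e$. Put $c=\max\{1,|f_{19}|,|f_{20}|\}$. If $q\equiv_pq'$ with $p\geq1$, then $q$ and $q'$ have the same representative. So their first $18$ factors are equal and their last two agree on the ball of radius $p$, which gives the last assertion. For $p<1$ that assertion is empty.
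\end{proof}

\subsection{The construction}

\counterexample

\begin{proof}
Let $\varphi$ be the shift of $\Gamma^{\Z}$, given by $\varphi(x)_n=x_{n+1}$. Let $F\subseteq\Gamma$ consist of $r$, the $f_j$ and the two standard generators of $\Z*\Z$. We regard these as constant sequences. Put $\lambda_n=2^{|n|}$ and $\mathbf t=(t^{\lambda_n})_n$. The group will be $G=\langle F,\mathbf t,\mathbf a\rangle$ for a suitable $\mathbf a\in\mathcal E=(\Gamma_o)^{\Z}$.

For $\mathbf a,\mathbf a'\in\mathcal E$ write $\mathbf a\equiv_p\mathbf a'$ if $a_n\equiv_pa_n'$ for all $n$. The distance $\inf\{2^{-p}:\mathbf a\equiv_p\mathbf a'\}$ makes $\mathcal E$ a complete metric space.

For $y\in\Gamma^\Z$ let $\Sigma(y)$ be the sequence $w$ defined by $w_0=1$ and $w_{n+1}=y_n^{-1}w_n$ for all $n\in\Z$. Then $y=w\varphi(w)^{-1}$. Each formal word $y$ in $F$, $\mathbf t$ and a variable $\mathbf a$ gives three maps $\mathcal E\to\Gamma^\Z$, namely
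\[
\mathbf a\mapsto\varphi(y(\mathbf a)),\qquad \mathbf a\mapsto\varphi^{-1}(y(\mathbf a)),\qquad \mathbf a\mapsto\Sigma(y(\mathbf a)).
\]
Enumerate all these maps as $\theta_1,\theta_2,\dots$. The coordinate $\theta_i(\mathbf a)_n$ is a product of elements $y(\mathbf a)_m^{\pm1}$ for distinct indices $m$ with $|m|\leq|n|+1$. We have $\sum_{|m|\leq|n|+1}\lambda_m\leq8\lambda_n$ and $|a_m|=0$. So by \eqref{eq:precision} there is an integer $C_i\geq1$ such that, for all $n$ and all $\mathbf a,\mathbf a'\in\mathcal E$,
\[
|\theta_i(\mathbf a)_n|\leq C_i\lambda_n,\qquad
\mathbf a\equiv_p\mathbf a'\ \Longrightarrow\ \theta_i(\mathbf a)_n\equiv_{p-C_i\lambda_n}\theta_i(\mathbf a')_n .
\]
Let $b_{ijn}(\mathbf a)=\beta_j^{C_i\lambda_n}(\theta_i(\mathbf a)_n)\in U$. Choose distinct integers $k_{ij}\geq C_i+c$, for $i\geq1$ and $1\leq j\leq20$. Define $\Psi\colon\mathcal E\to\mathcal E$ by
\[
\Psi(\mathbf a)_n=\prod_{i,j}t^{k_{ij}\lambda_n}\,b_{ijn}(\mathbf a)^*\,t^{-k_{ij}\lambda_n}.
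\]
The factors have disjoint supports which miss the axis of $t$, so the product is an element of $\Gamma_o$.

We claim that $\Psi$ is a contraction. Suppose that $\mathbf a\equiv_p\mathbf a'$. Then $b_{ijn}(\mathbf a)^*$ and $b_{ijn}(\mathbf a')^*$ agree on the ball of radius $p-C_i\lambda_n-c$. If $x\in H$ and $t^{k_{ij}\lambda_n}x$ lies within $p+1$ of $o$, then
\[
d(o,x)\leq p+1-2k_{ij}\lambda_n\leq p-C_i\lambda_n-c .
\]
Hence $\Psi(\mathbf a)\equiv_{p+1}\Psi(\mathbf a')$, proving the claim.

Let $\mathbf a$ be the fixed point of $\Psi$, and let $G=\langle F,\mathbf t,\mathbf a\rangle$. The $n$-th coordinate of $\mathbf t^{-k_{ij}}\mathbf a\,\mathbf t^{k_{ij}}$ is the product of $b_{ijn}(\mathbf a)^*$ with an element supported outside $H$. So by \eqref{eq:swindle},
\[
(b_{ijn}(\mathbf a))_n=[\mathbf t^{-k_{ij}}\mathbf a\,\mathbf t^{k_{ij}},r]\in G.
\]
By Lemma~\ref{lem:factor}, $\theta_i(\mathbf a)$ is the product of the conjugates of these sequences by the elements $\mathbf t^{\epsilon_jC_i}f_j\in G$. Thus $\theta_i(\mathbf a)\in G$ for every $i$. In other words, $G$ is closed under $\varphi$, $\varphi^{-1}$ and $\Sigma$. So $\varphi$ restricts to an automorphism of $G$, and every element of $G$ is twisted conjugate to the identity.

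Finally, $G$ acts on $T$ without inversions through the coordinate $n=0$, and its image contains $\Z*\Z$. The quotient graph is therefore a single edge with two vertices. Since every vertex has infinite valence, $G=A*_CB$ with $C$ of infinite index in both $A$ and $B$.
\end{proof}

\end{document}
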